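\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}{Fact}

\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Pcov}{P_{\rm cov}}
\newcommand{\Ptour}{P_{\rm tour}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}}
\newcommand{\pf}{\noindent\emph{Proof :} }

\title{{\bf A Transfer Principle from Random Assignments to Random Tours}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in a sparse random digraph with independent marks on its arcs, a Hamilton cycle can do whatever a cycle cover can do: for \emph{every} property of the marks, the two existence probabilities differ by $o(1)$. We also show that the random asymmetric travelling salesman problem and the random assignment problem have asymptotically the same law, for every cost distribution and every monotone objective. Both results come from a theorem about an arbitrary family of permutations. If the family survives the random deletion of about $\log^2 n$ cells in each row then, subject to parity, a random translate of it is likely to contain an $n$-cycle. The proof is an interpolation and uses no patching of cycles.
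\end{abstract}

\section{Introduction and the Main Results}

The cavity method replaces a random optimization problem by a recursion on a tree. For the random assignment problem this is the \emph{Logistic recursive distributional equation}
\[
X \stackrel{d}{=} \min_{j\ge 1}\,(\xi_j-X_j),
\]
where $(\xi_j)$ is a rate $1$ Poisson process on $(0,\infty)$ and the $X_j$ are independent copies of $X$. Aldous \cite{Al01} used it to prove the $\zeta(2)$ limit. Bandyopadhyay \cite{Ba04} proved that it is endogenous, so the limiting optimal matching is a function of the edge weights alone.

A recursion on a tree can only see local constraints. The travelling salesman problem, a standard target of the method \cite{MePa86,AlBa05}, has one constraint that is not local: the solution must be a single cycle. The usual practice is to drop this constraint. That step has been justified one model at a time, by repairing the relaxed solution with a few extra arcs. Here we show that for directed problems it can be justified once and for all, without knowing anything about the relaxed solution.

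A permutation $\pi$ of $[n]=\{1,\dots,n\}$ is identified with its set of arcs $(i,\pi(i))$, which is a \emph{cycle cover}. We call $\pi$ a \emph{tour} if it has only one cycle. We also think of the arc $(i,j)$ as the cell in row $i$ and column $j$ of a square array.

Let $S$ be a measurable space, let $\mu_1,\dots,\mu_n$ be measures on $S$ with total masses $p_1,\dots,p_n\le 1$, and let $t\in[0,1]$. Independently for each $(i,j)\in[n]^2$, the arc $(i,j)$ is present with probability $tp_i$, and if present it carries a mark $w_{ij}$ with law $\mu_i/p_i$. Fix a measurable set ${\mathcal A}\subseteq S^n$. Call $\pi$ \emph{good} if all its arcs are present and $(w_{1\pi(1)},\dots,w_{n\pi(n)})\in{\mathcal A}$. Put
\[
\Pcov(t)=\bP(\mbox{some permutation is good}),\qquad
\Ptour(t)=\bP(\mbox{some tour is good}).
\]
The space, the measures and the set ${\mathcal A}$ may all depend on $n$.

\subsection{Main Results}

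Throughout, $(\lambda_n)$ is a sequence with $\lambda_n\le n$ and $\lambda_n/\log^2 n\to\infty$.

\begin{Theorem}\label{Thm:transfer}
Uniformly in $S$, $(\mu_i)$ and ${\mathcal A}$, the following hold.
\begin{itemize}
\item[(a)] $\Pcov(1-\lambda_n/n)-o(1)\le \Ptour(1)\le \Pcov(1)$.
\item[(b)] If $\max_i p_i=o(\log^{-4}n)$, then $\Ptour(1)=\Pcov(1)+o(1)$.
\end{itemize}
\end{Theorem}

The set ${\mathcal A}$ is arbitrary. It can encode costs, budgets, colours, or all of these together. For example, give each arc a uniform colour from $[n]$ and a random cost. By (b), in a sparse digraph the cheapest tour using every colour once has asymptotically the same law as the cheapest cycle cover doing so. The latter is a three-index assignment problem, of the kind which is predicted to break replica symmetry \cite{MMR05}.

For monotone objectives no sparsity is needed.

\begin{Theorem}\label{Thm:law}
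Let $(c_{ij})$ be independent real random variables, where the law of $c_{ij}$ depends only on $i$ and $n$. Let $h:{\mathbb R}^n\to{\mathbb R}$ be measurable and non-decreasing in each coordinate. Let $A_n$ and $T_n$ be the minima of $h(c_{1\pi(1)},\dots,c_{n\pi(n)})$ over all permutations and over all tours, respectively. Then, uniformly in the laws and in $h$,
\[
\sup_{x}\,\bigl|\bP(T_n\le x)-\bP(A_n\le x)\bigr|\longrightarrow 0 .
\]
\end{Theorem}

No moment or regularity condition is imposed. Thus every distributional limit theorem for such an assignment problem, under any centering and scaling, holds for the corresponding travelling salesman problem.

Behind both theorems is a comparison which uses only symmetry between the columns. Note that a tour has an odd number of cycles, which fixes its sign.

\begin{Theorem}\label{Thm:exch}
Let $U$ be a random function from the permutations of $[n]$ to $(-\infty,\infty]$. Assume that $\pi\mapsto U(\alpha\pi)$ has the same law as $U$ for every permutation $\alpha$. Let $Z$ contain each cell with probability $\lambda_n/n$, independently of each other and of $U$. Then with probability $1-o(1)$, uniformly in the law of $U$,
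\[
\min_{\pi\ {\rm a\ tour}}U(\pi)\ \le\ \min\bigl\{U(\pi):\ \pi\cap Z=\emptyset,\ \pi\mbox{ has an odd number of cycles}\bigr\}.
\]
\end{Theorem}

This covers every cost matrix with exchangeable columns. In particular it covers any fixed matrix whose columns are put in random order, and it covers pickup and delivery problems with independent sources and destinations under any cost function.

The order $\log^2 n$ cannot be lowered to $o(\log n)$; see Section \ref{Sec:Remarks}.

\subsection{Outline of the Paper}

Section \ref{Sec:Background} discusses earlier work. Section \ref{Sec:Review} sets up a contraction process for permutations. Section \ref{Sec:Robust} states and proves Theorem \ref{Thm:robust}, which is the core of the paper. The three theorems above are deduced from it in Section \ref{Sec:Proofs}. Section \ref{Sec:Remarks} treats sharpness and what is left open, and the appendix collects four standard facts.

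\section{Background and Motivation}\label{Sec:Background}

Karp \cite{Ka79} observed that for i.i.d.\ costs the optimal assignment is a uniform permutation, so it has about $\log n$ cycles. For uniform costs he patched these into a tour at vanishing extra cost. After an improvement by Dyer and Frieze \cite{DyFr90}, Frieze and Sorkin \cite{FrSo07} bounded the extra cost by $O(\log^2 n/n)$. Together with the central limit theorem of Mordant \cite{Mo26}, their bound gives Theorem \ref{Thm:law} for uniform costs and the sum objective. Karp's symmetry was also used for log-concave costs in \cite{FVV10}, and for Euclidean pickup and delivery in \cite{TPF12}. For uniform costs, D'Ambrosio \cite{DA26} recently gave an exact algorithm with polynomial expected running time.

Without marks, Theorem \ref{Thm:transfer}(b) amounts to Frieze's limit law for Hamiltonicity of random digraphs \cite{Fr88}. Rainbow matchings and Hamilton cycles were treated up to constant factors in the density in \cite{BaFr16,Fe15}. The general threshold theorem of \cite{FKNP21} applies to arbitrary properties, but it loses a logarithmic factor in the density. The loss in Theorem \ref{Thm:transfer}(a) is a factor $1-\lambda_n/n$.

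On the local side, the programme of \cite{AlBa05} has been carried out for matchings in much greater generality than the Logistic case \cite{Wa12,KaLi26}. Results of this type describe the relaxed problem, and our theorems are the step from the relaxed problem to the tour.

Patching needs a stable objective, since changing a few arcs must do little harm. An arbitrary set ${\mathcal A}$ has no such stability, and any two good cycle covers may be far apart. So we never repair a solution. We keep track of the whole family of solutions, and we measure how well it can avoid a random set of cells while the cycle structure is revealed one step at a time.

Some ingredients are borrowed. Hiding the column labels goes back to \cite{Ka79}, and hidden labels and contraction are both used in \cite{DA26}. Comparing two models one step at a time is in the spirit of McDiarmid \cite{Mc80}. The last stage of the proof uses a classical formula for pairs of long cycles \cite{Bo80,St81}. To our knowledge the comparison in Lemma \ref{lem:step} is new.

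\section{Wirings and Contraction}\label{Sec:Review}

Let $I$ be a set of $n$ rows and $J$ a set of $n$ columns. An \emph{assignment} is a bijection $\rho:I\to J$, identified with its set of cells. Put $d(\rho,\rho')=|\rho\setminus\rho'|$. A \emph{wiring} is a bijection $\sigma:J\to I$, and $\rho$ is a \emph{tour for $\sigma$} if $\sigma\rho$ has one cycle.

A non-empty family $\FF$ of assignments is \emph{homogeneous} if $\rho^{-1}\rho'$ is even for all $\rho,\rho'\in\FF$. A wiring $\sigma$ is \emph{admissible} for such a family if $\sigma\rho$ has an odd number of cycles for one member, and hence for all members. Only admissible wirings can produce a tour, and half of all wirings are admissible when $n\ge 2$.

Suppose we learn that $\sigma(e)=s$. If $\rho(s)=e$ then $\rho$ has closed a cycle, and we say it is \emph{lost}. Otherwise its \emph{contraction} $\rho^{e,s}$ is obtained by removing the cells $(s,\rho(s))$ and $(\rho^{-1}(e),e)$ and adding the \emph{new cell}
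\[
(\rho^{-1}(e),\rho(s)).
\]
This is an assignment from $I\setminus\{s\}$ to $J\setminus\{e\}$. Composing it with the rest of $\sigma$ gives the permutation $\sigma\rho$ with $s$ deleted from its cycle, so the number of cycles is unchanged. Write $\FF^{e,s}$ for the family of contractions of those members of $\FF$ that are not lost.

Now let $\sigma$ be uniform and reveal it in a uniformly random order of the columns. At each step $(e,s)$ is uniform among the remaining pairs, and the unrevealed wiring is again uniform. We are at \emph{level $m$} when $m$ rows remain. If $\rho$ has not been lost by then, we say it \emph{survives} and denote its contraction by $\rho_m$. Let $\FF_m$ be the family of these contractions. A survivor $\rho$ is a tour for $\sigma$ if and only if $\rho_m$ is a tour for the unrevealed wiring.

At any level, $Z_q$ denotes a random set containing each cell independently with probability $1-e^{-q}$. The union of independent copies of $Z_q$ and $Z_{q'}$ has the law of $Z_{q+q'}$. For a family $\FF$ and a positive integer $B$, define
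\begin{align*}
u(\FF,q)&=\bP(\mbox{some $\rho\in\FF$ is disjoint from $Z_q$}),\\
\phi_B(\FF,q)&=\bE\Bigl[B\wedge\min_{\rho\in\FF}|\rho\cap Z_q|\Bigr],
\end{align*}
with $\min\emptyset=\infty$. The function $\phi_B$ is non-decreasing in $q$, and $\phi_B\le B(1-u)$.

\section{Tours in Robust Families}\label{Sec:Robust}

\begin{Theorem}\label{Thm:robust}
For every $\varepsilon\in(0,1)$ there are $K$ and $n_0$ such that the following holds for $n\ge n_0$. Let $\FF$ be a homogeneous family of assignments on $n$ rows with
\[
u\bigl(\FF,K\log^2 n/n\bigr)\ge\varepsilon .
\]
Then for a uniform wiring $\sigma$,
\[
\bP\bigl(\mbox{$\sigma$ is admissible and $\FF$ contains no tour for $\sigma$}\bigr)\le\varepsilon .
\]
\end{Theorem}

\subsection{Proof of Theorem \ref{Thm:robust}}

A contraction removes two cells from an assignment and adds one. The saving of one cell turns out to pay for raising the rate $q$ by a factor $m/(m-1)$, which keeps the expected number of deleted cells per row constant. What remains is the chance $1/m$ of closing a cycle. The next lemma makes this precise.

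\begin{Lemma}\label{lem:step}
There is an absolute constant $C_0$ with the following property. Let $\FF$ be a family of assignments on $m\ge2$ rows, let $q\le1$, and let $B$ be an integer with $\log m\le B\le qm$. If $(e,s)$ is uniform, then
\[
\bE\,\phi_B(\FF^{e,s},q)\ \le\ \phi_B\Bigl(\FF,\ q-\frac qm+\frac B{m^2}\Bigr)+\frac1m+C_0q^2 .
\]
\end{Lemma}

\pf We may assume $\FF\neq\emptyset$. All implied constants are absolute, and we use $1/m\le B/m\le q$ freely. For a set $z$ of cells put
\[
G(z)=B\wedge\min_{\rho\in\FF}|\rho\cap z| .
\]
A \emph{minimizer} for $z$ is a member of $\FF$ minimizing $|\rho\cap z|$. Fix an order on $\FF$ and let $\rho_z$ be the first minimizer. If $G(z)<B$, let $D^+(z)$ be the set of cells common to all minimizers. If $G(z)=B$, let $D^+(z)=\emptyset$. Put $D(z)=D^+(z)\setminus z$. Then for every cell $x$,
\begin{equation}\label{eq:pivot}
G(z\cup\{x\})-G(z)=\one\{x\in D(z)\},\qquad |D^+(z)|\le |D(z)|+B .
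\end{equation}

Write $Z=Z_q$ and $\phi=\phi_B(\FF,\cdot)$. By Fact \ref{fact:russo} of the appendix, $\phi'(q)=\bE|D(Z)|$. If $x\notin D(z)$ then $D(z\cup\{x\})\supseteq D(z)$, because either $G(z)=B$ or the set of minimizers can only shrink. Also $|D(z)|\le m$. A second use of Fact \ref{fact:russo} therefore gives
\begin{equation}\label{eq:second}
\phi''\ge -m^2 \quad\mbox{on }(0,\infty).
\end{equation}

Take $Z$ independent of $(e,s)$. Call the union of row $s$ and column $e$ the \emph{cross}, and let $Z^\circ$ be $Z$ with the cross removed. Put
\[
G'=B\wedge\min_{\rho\in\FF,\ \rho(s)\ne e}|\rho^{e,s}\cap Z| .
\]
Then $\bE G'=\bE\,\phi_B(\FF^{e,s},q)$. Moreover $G'$ is a function of $(Z^\circ,e,s)$, and $G'\ge G(Z^\circ)$. We estimate separately the loss $G'-G(Z^\circ)$ and the gain $G(Z)-G(Z^\circ)$.

The following observation is used twice. The assignment $\rho_{Z^\circ}$ has at most two cells in the cross, and if $Z$ misses them then $\rho_Z=\rho_{Z^\circ}$ and $G(Z)=G(Z^\circ)$. Hence
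\begin{equation}\label{eq:stable}
\bP\bigl(\rho_Z=\rho_{Z^\circ},\ G(Z)=G(Z^\circ)\ \big|\ Z^\circ,e,s\bigr)\ge e^{-2q}.
\end{equation}

\medskip\noindent\emph{The loss.} By (\ref{eq:stable}),
\begin{equation}\label{eq:loss0}
\bE[G'-G(Z^\circ)]\le e^{2q}\,\bE\,(G'-G(Z))^+ .
\end{equation}
If $G(Z)=B$ then $G'\le G(Z)$. If some minimizer for $Z$ is not lost then $G'\le G(Z)+1$, and $G'\le G(Z)$ unless the new cell of that minimizer lies in $Z$.

First consider the event $\rho_Z(s)=e$, which has probability $1/m$. On it we have $G'-G(Z)\le1$ unless $(s,e)\in D^+(Z)$, and $G'-G(Z)\le B$ always. So this event contributes at most
\begin{equation}\label{eq:loss1}
\frac1m+\frac B{m^2}\,\bE|D^+(Z)|
\end{equation}
to $\bE(G'-G(Z))^+$.

Next suppose $\rho_Z(s)\ne e$. The new cell $(a,b)$ of $\rho_Z$ determines the pair $(e,s)$, by $e=\rho_Z(a)$ and $s=\rho_Z^{-1}(b)$. Call a cell $(a,b)\in z\setminus\rho_z$ \emph{bad for $z$} if $G'>G(z)$ when $Z=z$ and $(e,s)$ is this pair. The present case contributes $m^{-2}$ times the expected number of bad cells for $Z$. By Fact \ref{fact:russo} this equals
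\begin{equation}\label{eq:mecke}
\frac{e^q-1}{m^2}\ \bE\,\#\bigl\{x\notin Z:\ x\mbox{ is bad for }Z\cup\{x\}\bigr\}.
\end{equation}

Fix $z$, and count such cells $x=(a,b)\notin z$ in a given column $b$. If $G(z)=B$ there are none. If $D^+(z)$ meets column $b$ we use the bound $m$. In the remaining case put $s=\rho_z^{-1}(b)$. There is a minimizer $\rho'$ for $z$ with $b':=\rho'(s)\neq b$. For all but two values of $a$, the cell $x$ lies in neither $\rho_z$ nor $\rho'$. Then both are minimizers for $z\cup\{x\}$, and $\rho_z$ is still the first, so the pair attached to $x$ is $(e,s)$ with $e=\rho_z(a)$. For $x$ to be bad, either $\rho'$ is lost or its new cell lies in $z\cup\{x\}$. That is,
\[
\rho_z(a)=b'\qquad\mbox{or}\qquad\bigl(\rho'^{-1}(\rho_z(a)),\,b'\bigr)\in z ,
\]
where we used $b'\ne b$. The map $a\mapsto\rho'^{-1}(\rho_z(a))$ is injective. So the count in column $b$ is at most $3+\Delta(z)$, where $\Delta(z)$ is the largest number of cells of $z$ in one column.

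We have $\bE\, e^{\Delta(Z)}\le m\,e^{2qm}$, and so $\bE\Delta(Z)\le\log m+2qm\le 3qm$. Thus (\ref{eq:mecke}) is at most
\[
\frac{e^q-1}{m}\bigl(\bE|D^+(Z)|+3+3qm\bigr)=\frac qm\,\bE|D^+(Z)|+O(q^2).
\]
The sum of this and (\ref{eq:loss1}) is $O(q)$, so the factor $e^{2q}$ in (\ref{eq:loss0}) costs only $O(q^2)$. Using the second part of (\ref{eq:pivot}), we obtain
\begin{equation}\label{eq:loss}
\bE[G'-G(Z^\circ)]\le\frac1m+\Bigl(q+\frac Bm\Bigr)\frac{\phi'(q)}m+O(q^2).
\end{equation}

\medskip\noindent\emph{The gain.} Let $V\le2$ be the number of cells of $D(Z^\circ)$ in the cross. If $Z$ contains one of them then $G(Z)\ge G(Z^\circ)+1$. So
\[
\bE[G(Z)-G(Z^\circ)]\ge\bE[1-e^{-qV}]\ge q\,\bE V-2q^2 .
\]
Suppose that $D(Z^\circ)$ does not meet row $s$. One possibility is $G(Z^\circ)=B$, and then $D(Z)=\emptyset$. The other is that two minimizers for $Z^\circ$ differ in row $s$. With conditional probability at least $1-4q$ both remain minimizers for $Z$, and then $D(Z)$ does not meet row $s$ either. Hence
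\[
\bP\bigl(D(Z^\circ)\mbox{ meets row }s\bigr)\ge\bP\bigl(D(Z)\mbox{ meets row }s\bigr)-4q=\frac{\phi'(q)}m-4q .
\]
The same holds for column $e$. The cell $(s,e)$ is counted twice only if $\rho_{Z^\circ}(s)=e$, which by (\ref{eq:stable}) has probability at most $e^{2q}/m$. Therefore
\begin{equation}\label{eq:gain}
\bE[G(Z)-G(Z^\circ)]\ge 2q\,\frac{\phi'(q)}m-O(q^2).
\end{equation}

Put $y=q/m-B/m^2$, so that $0\le y\le q/m$. Subtracting (\ref{eq:gain}) from (\ref{eq:loss}) gives
\[
\bE G'\le\phi(q)-y\,\phi'(q)+\frac1m+O(q^2).
\]
By (\ref{eq:second}), $\phi(q)-y\phi'(q)\le\phi(q-y)+y^2m^2/2\le\phi(q-y)+q^2/2$. \qed

\begin{Proposition}\label{prop:iterate}
Let $\FF$ be a family of assignments on $n\ge3$ rows. Let $B\ge\log n$ be an integer, put $\lambda=B\log n$, and suppose $2\lambda\le m\le n$. Take $Z_{\lambda/m}$ at level $m$, independent of the contraction. Then
\[
\bP\Bigl(\min_{\rho\in\FF_m}|\rho\cap Z_{\lambda/m}|\ge B\Bigr)\ \le\ 1-u(\FF,2\lambda/n)+\frac{\log n}B+\frac{8C_0\lambda^2}{mB}.
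\]
In particular the right side bounds $\bP(\FF_m=\emptyset)$.
\end{Proposition}

\pf For $m\le j\le n$ put
\[
q_j=\frac1j\Bigl(\lambda+B\sum_{i=m+1}^j\frac1i\Bigr).
\]
Then $B\le jq_j\le2\lambda$ and $q_j\le1$. For $j>m$ we have $q_j=q_{j-1}-q_{j-1}/j+B/j^2$. Lemma \ref{lem:step}, applied to $\FF_j$ with $q=q_{j-1}$, gives
\[
\bE\,\phi_B(\FF_{j-1},q_{j-1})\le\bE\,\phi_B(\FF_j,q_j)+\frac1j+\frac{4C_0\lambda^2}{(j-1)^2}.
\]
Summing over $m<j\le n$ yields
\[
\bE\,\phi_B(\FF_m,\lambda/m)\le\phi_B(\FF,2\lambda/n)+\log n+8C_0\lambda^2/m .
\]
Now use $\phi_B\le B(1-u)$ and Markov's inequality. \qed

\medskip
We can now prove Theorem \ref{Thm:robust}. Proposition \ref{prop:iterate} takes us down to a polylogarithmic level. A few more contractions make the survivors nearly disjoint, and a second moment calculation then finds a tour.

Fix $\delta\in(0,1/100)$, to be chosen in terms of $\varepsilon$ at the end, and let $n\to\infty$. Put
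\begin{equation}\label{eq:param}
\begin{gathered}
L=\log n,\quad B=\lceil L/\delta\rceil,\quad \lambda=BL,\quad m=\lceil\lambda L/\delta\rceil,\\
r=\lfloor\delta\lambda\rfloor,\quad \kappa=\lceil L^{7/4}\rceil,\quad N=\lceil\exp(L^{3/2})\rceil .
\end{gathered}
\end{equation}
So $B$ has order $L$, both $\lambda$ and $r$ have order $L^2$, and $m$ has order $L^3$. All estimates below are uniform in $\FF$.

\medskip\noindent\emph{Step 1: from level $n$ to level $m$.} For an integer $j\ge 1$ we have $u(\FF,jq)\le u(\FF,q)^j$, since $Z_{jq}$ is a union of $j$ independent copies of $Z_q$. Choose $j$ with $\varepsilon^{1/j}\ge1-\delta$ and put $K=3j/\delta$. For large $n$ the hypothesis of the theorem then gives $u(\FF,2\lambda/n)\ge1-\delta$. The bound in Proposition \ref{prop:iterate} is thus at most $(2+8C_0)\delta$. By Markov's inequality, except with probability $(4+16C_0)\delta$ the family $\GG=\FF_m$ satisfies
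\begin{equation}\label{eq:G}
\bP\Bigl(\min_{\rho\in\GG}|\rho\cap Z_{\lambda/m}|<B\Bigr)\ge\frac12 .
\end{equation}
From now on we condition on the contraction down to level $m$ and assume (\ref{eq:G}). Lemma \ref{lem:measure} below supplies a probability measure $\nu$ on $\GG$ such that
\begin{gather}
\nu\{\rho:\ d(\rho,\rho')<\lambda/4\}\le2e^{-\lambda/8}\quad\mbox{for every }\rho', \label{eq:nu1}\\
\bP\Bigl(\nu\{\rho:\ \rho\cap Z_{\lambda/(\kappa m)}=\emptyset\}<1/N\Bigr)\le\delta . \label{eq:nu2}
\end{gather}

\medskip\noindent\emph{Step 2: from level $m$ to level $r$.} Let $\HH$ consist of $N^2$ independent samples from $\nu$. Put $B'=\lceil\delta^{-1}\log m\rceil$ and $\lambda'=B'\log m$. Then $\lambda'=O(\log^2L)$, so $2\lambda'\le\lambda/\kappa$ for large $n$. By (\ref{eq:nu2}),
\[
\bE\bigl[1-u(\HH,2\lambda'/m)\bigr]\le\delta+(1-1/N)^{N^2}=\delta+o(1).
\]
Apply Proposition \ref{prop:iterate} to $\HH$, with $(m,r,B')$ in place of $(n,m,B)$. This gives $\bP(\HH_r=\emptyset)\le2\delta+o(1)$.

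Let ${\mathcal S}\subseteq\GG$ be the set of members that survive to level $r$. It is independent of $\HH$. If $\nu({\mathcal S})<N^{-3}$, then $\HH$ misses ${\mathcal S}$ with probability at least $1-1/N$. Therefore
\begin{equation}\label{eq:mass}
\bP\bigl(\nu({\mathcal S})<N^{-3}\bigr)\le2\delta+o(1).
\end{equation}

Call a pair $\rho,\rho'\in{\mathcal S}$ \emph{close} if $d(\rho_r,\rho'_r)<(1-12\delta)r$. By (\ref{eq:nu1}) and Lemma \ref{lem:separate} with $\eta=4\delta$, the expected $\nu\otimes\nu$ measure of the close pairs is $\exp(-\Omega(L^2))$. So with probability $1-o(1)$ this measure is at most $N^{-6}r^{-2}$. Let $\nu'$ be $\nu$ conditioned on ${\mathcal S}$. Using (\ref{eq:mass}), we conclude that except with probability $2\delta+o(1)$ the measure $\nu'$ is defined and the close pairs have $\nu'\otimes\nu'$ measure at most $r^{-2}$.

\medskip\noindent\emph{Step 3: the last $r$ rows.} Condition on the contraction down to level $r$, and assume the conclusion of Step 2. The remaining wiring is uniform. Let $X$ be the $\nu'$ measure of the set of $\rho$ for which $\rho_r$ is a tour. Then $\bE X=1/r$. Bounding the close pairs trivially and the others by Fact \ref{fact:pair}, we get
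\[
\bE X^2\le\frac1{r^3}+\frac{2+o(1)}{(1-12\delta)r^2}.
\]
So $\bP(X>0)\ge(\bE X)^2/\bE X^2\ge\frac12-6\delta-o(1)$. If $X>0$ then $\FF$ contains a tour for $\sigma$, and in particular $\sigma$ is admissible. The conditional probability that $\sigma$ is admissible is exactly $\frac12$. Hence the conditional probability that $\sigma$ is admissible and $\FF$ contains no tour is at most $6\delta+o(1)$.

Adding the exceptional probabilities of the three steps gives $(12+16C_0)\delta+o(1)$. This is less than $\varepsilon$ for small $\delta$ and large $n$. \qed

\subsection{Some Technical Details}

\begin{Lemma}\label{lem:measure}
With the parameters (\ref{eq:param}) and $n$ large, every family $\GG$ on $m$ rows satisfying (\ref{eq:G}) carries a probability measure $\nu$ with the properties (\ref{eq:nu1}) and (\ref{eq:nu2}).
\end{Lemma}

\pf Let $Z=Z_{\lambda/m}$. Let $\nu$ be the law of the first member of $\GG$ with $|\rho\cap Z|<B$, conditioned on there being one.

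If $|\rho\cap Z|<B$ and $d(\rho,\rho')<\lambda/4$, then $|\rho'\cap Z|<B+\lambda/4\le\lambda/3$. For fixed $\rho'$ the variable $|\rho'\cap Z|$ is binomial with mean $(1+o(1))\lambda$. So (\ref{eq:nu1}) follows from Chernoff's bound and (\ref{eq:G}).

Let $Z'=Z_{\lambda/(\kappa m)}$. Let ${\mathcal B}$ be the collection of sets $z$ with $\nu\{\rho:\rho\cap z=\emptyset\}<1/N$, and suppose that $\bP(Z'\in{\mathcal B})>\delta$. Put
\[
f(\rho)=\bP(Z'\in{\mathcal B},\ \rho\cap Z'=\emptyset).
\]
Then $\int f\,d\nu\le1/N$, so the family $\GG'=\{\rho\in\GG:f(\rho)\le2/N\}$ has $\nu(\GG')\ge\frac12$. By (\ref{eq:G}), with probability at least $\frac14$ some $\rho\in\GG'$ has $|\rho\cap Z|<B$.

Write $Z$ as a union of $\kappa$ independent copies of $Z'$. With probability $1-o(1)$ at least $\delta\kappa/2$ of the copies belong to ${\mathcal B}$. Also with probability $1-o(1)$ no cell lies in seven copies, since $m^2(\lambda/m)^7=O(1/L)$. For large $n$ we have $6B\le\delta\kappa/4$. So with probability at least $\frac15$, some $\rho\in\GG'$ is disjoint from at least $\delta\kappa/4$ copies that belong to ${\mathcal B}$. But by a union bound this event has probability at most
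\[
m!\;2^\kappa\,(2/N)^{\delta\kappa/4}=\exp\bigl(O(L^3\log L)-\Omega(L^{13/4})\bigr)\longrightarrow 0 .
\]
This contradiction proves (\ref{eq:nu2}). \qed

\begin{Lemma}\label{lem:separate}
Fix $\eta\in(0,\frac14)$ and let $r$ be large. Let $\rho,\rho'$ be assignments on $m\ge r$ rows with $d(\rho,\rho')\ge r/\eta$. The probability that both survive to level $r$ and $d(\rho_r,\rho'_r)<(1-3\eta)r$ is at most $\exp(-\eta^2r/72)$.
\end{Lemma}

\pf Consider a step from level $j$, at which the two current assignments, still denoted by $\rho$ and $\rho'$, are at distance $k$. Suppose neither is lost. If they agree in row $s$, the contraction deletes that row and renames one column in the same way in both, so the distance does not change. By symmetry the same is true if they agree in column $e$.

There remain $k^2$ pairs $(e,s)$. For these the distance drops by one, because row $s$ is deleted. It drops further, by at most two, only if
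\[
\rho(s)=\rho'(\rho^{-1}(e))\qquad\mbox{or}\qquad\rho'(s)=\rho(\rho'^{-1}(e)).
\]
At most $2k$ of the $k^2$ pairs satisfy one of these equations.

Stop the process when one of the assignments is lost, or when $k<r/2$. Each increment of $1/k$ then lies in $[0,24/r^2]$. At level $j$ its conditional mean is at most
\[
\frac{k^2}{j^2}\Bigl(\frac1{k-1}-\frac1k\Bigr)+\frac{2k}{j^2}\Bigl(\frac1{k-3}-\frac1k\Bigr)=\frac{1+O(1/r)}{j^2}.
\]
These means sum to at most $(1+\eta/2)/r$. By Fact \ref{fact:chernoff}, the total increase of $1/k$ is at most $(1+2\eta)/r$, except with probability $\exp(-\eta^2r/72)$. Initially $1/k\le\eta/r$. So outside the exceptional event we have $k\ge r/(1+3\eta)$ throughout. This is larger than both $r/2$ and $(1-3\eta)r$. \qed

\section{Proofs of the Main Results}\label{Sec:Proofs}

\noindent\emph{Proof of Theorem \ref{Thm:exch} :} By invariance we may take $U(\sigma\rho)=U_0(\rho)$, where $U_0$ has the law of $U$ and $\sigma$ is an independent uniform permutation. The permutation $\sigma\rho$ misses $Z$ exactly when $\rho$ misses
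\[
Z_0=\{(i,j):(i,\sigma(j))\in Z\}.
\]
The set $Z_0$ has the law of $Z$ and is independent of $(U_0,\sigma)$. Condition on $U_0$, fix $\varepsilon\in(0,1)$, and let $T$ be the minimum of $U$ over tours.

Let ${\mathcal P}$ be one of the two parity classes of permutations, and put
\[
A_{\mathcal P}=\min\{U_0(\rho):\rho\in{\mathcal P},\ \rho\cap Z_0=\emptyset\}.
\]
Let $x\in(-\infty,\infty]$ be the least value with $\bP(A_{\mathcal P}\le x)\ge\varepsilon$. If $x<\infty$, the family $\{\rho\in{\mathcal P}:U_0(\rho)\le x\}$ satisfies the hypothesis of Theorem \ref{Thm:robust} as soon as $n\ge n_0$ and $\lambda_n\ge K\log^2n$. So in all cases
\[
\bP(\sigma\mbox{ is admissible for }{\mathcal P},\ T>x)\le\varepsilon,\qquad\bP(A_{\mathcal P}<x)\le\varepsilon .
\]
The wiring $\sigma$ is admissible for exactly one class ${\mathcal P}$, and for that class $A_{\mathcal P}$ is the right side of the inequality in the theorem. So the inequality fails with probability at most $4\varepsilon$. \qed

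\bigskip
\noindent\emph{Proof of Theorem \ref{Thm:transfer} :} The upper bound in (a) is trivial. For the lower bound we first remove the parity condition. Let $E^+$ be the event that some good permutation has an odd number of cycles. Define $E^-$ in the same way with an even number of cycles. Let $g(t)$ be the probability of $E^+$ at parameter $t$, which is a non-decreasing polynomial.

Fix a column $j$ and condition on all the other columns. A permutation uses exactly one cell of column $j$. So there are sets $S_i\subseteq S$ such that $E^+$ holds if and only if, for some $i$, the arc $(i,j)$ is present with mark in $S_i$. With $x_i=t\mu_i(S_i)$, the conditional probability of $E^+$ is $\theta=1-\prod_i(1-x_i)$. Holding the sets $S_i$ fixed,
\[
t\,\frac{\partial\theta}{\partial t}=\sum_i x_i\prod_{l\ne i}(1-x_l)\ \ge\ (1-\theta)\sum_ix_i\ \ge\ \theta(1-\theta).
\]
Even permutations of the columns preserve $E^+$, and for $n\ge3$ they act transitively. Summing over the columns therefore gives $tg'(t)\ge n\,\bE[\theta(1-\theta)]$. It follows that resampling one column changes the indicator of $E^+$ with probability
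\[
2\,\bE[\theta(1-\theta)]\le 2g'(t)/n .
\]

Let $w$ be the random array, let $\tilde w$ be $w$ with its first two columns exchanged, and let $w'$ be $w$ with these two columns resampled. Then $w\in E^-$ if and only if $\tilde w\in E^+$. The pairs $(w,w')$ and $(\tilde w,w')$ have the same law, and in each pair the arrays differ by two resamplings. Hence
\[
\bP(E^+\triangle E^-)\le 8g'(t)/n .
\]
By the mean value theorem there is $t\in[1-\lambda_n/n,\ 1-\lambda_n/(2n)]$ with $g'(t)\le2n/\lambda_n$. For this $t$,
\[
g(t)\ge\Pcov(t)-16/\lambda_n\ge\Pcov(1-\lambda_n/n)-o(1).
\]

Now take the array at parameter $1$. Put $U(\pi)=0$ if $\pi$ is good and $U(\pi)=\infty$ otherwise. The columns are exchangeable, so $U$ has the invariance required in Theorem \ref{Thm:exch}. Deleting each cell with probability $1-t\ge\lambda_n/(2n)$ produces the array at parameter $t$. So Theorem \ref{Thm:exch}, with the sequence $\lambda_n/2$, gives $\Ptour(1)\ge g(t)-o(1)$. This proves (a).

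For (b), choose $\lambda_n$ so that in addition $\lambda_n^2\max_ip_i\to0$, and put $q=\lambda_n/n$. Compare the law of a cell in row $i$ at parameters $1$ and $1-q$. In the notation of Fact \ref{fact:hell}, when $p_i\le\frac12$,
\[
h^2\le p_iq^2+\frac{(p_iq)^2}{1-p_i}\le2p_iq^2 .
\]
The sum over all cells tends to zero. So $\Pcov(1)-\Pcov(1-q)\to0$, and (b) follows from (a). \qed

\bigskip
\noindent\emph{Proof of Theorem \ref{Thm:law} :} Write $c_{ij}=Q_i(w_{ij})$, where $Q_i$ is a quantile function and the $w_{ij}$ are independent and uniform on $(0,1)$. Fix $x$, and apply Theorem \ref{Thm:transfer} with $p_i=1$ and
\[
{\mathcal A}=\{w\in(0,1)^n:\ h(Q_1(w_1),\dots,Q_n(w_n))\le x\}.
\]
This set is closed under decreasing any coordinate. We have $\Pcov(1)=\bP(A_n\le x)$ and $\Ptour(1)=\bP(T_n\le x)$. With $q=\log^3n/n$, it is enough to show that $\Pcov(1-q)\ge\Pcov(1)-o(1)$ uniformly.

Put $p=n^{-2/3}$ and $k=\lceil n^{3/4}\rceil$. Call a cell \emph{light} if its mark is at most $p$, and \emph{heavy} otherwise. Since $n^{2k}e^{-pk^2}\to0$, with probability $1-o(1)$ every $k\times k$ subarray contains a light cell. Assume this, and suppose that a good permutation exists. Let $\pi$ be one with the fewest heavy cells.

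We claim that $\pi$ has fewer than $2k$ heavy cells. On the set of rows where $\pi$ is heavy, draw an arrow $i\to i'$ when $(i,\pi(i'))$ is light. If these arrows contained a directed cycle, then rotating $\pi$ along it would replace heavy cells by light cells in the same rows. The result would be good, contrary to the choice of $\pi$. So the rows can be ordered with all arrows going forward. If there were at least $2k$ of them, then the last $k$ rows and the $\pi$-images of the first $k$ would form a subarray with no light cell. This proves the claim.

Now delete each heavy cell independently with probability $q$. The permutation $\pi$ remains good except with probability $2kq=o(1)$. In the resulting array, a cell is light, heavy or absent with probabilities
\[
p,\qquad(1-p)(1-q),\qquad(1-p)q .
\]
In the array at parameter $1-q$ these probabilities are
\[
p(1-q),\qquad(1-p)(1-q),\qquad q ,
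\]
and the conditional laws of the marks are the same. So each cell has $h^2\le pq^2+qp^2$ in the sense of Fact \ref{fact:hell}. Since $n^2(pq^2+qp^2)\to0$, the two arrays are at total variation distance $o(1)$. \qed

\section{Final Remarks}\label{Sec:Remarks}

(a) Some loss of density is unavoidable. Take $p_i=1$ and uniform marks on $(0,1)$. Let ${\mathcal A}$ be the event that the fractional part of the sum of the marks is at most $\sqrt n/n!$. There are $(n-1)!$ tours, so $\Ptour(1)\le n^{-1/2}$.

Now let $t=1-\log n/(4n)$, and let $X$ count the good permutations. Then $\bE X=t^n\sqrt n\to\infty$. The fractional parts for two distinct permutations are independent. Writing $F$ for the number of fixed points of a uniform permutation, we get
\[
\frac{\bE X^2}{(\bE X)^2}\le\frac1{\bE X}+\bE\,t^{-F}\le\frac1{\bE X}+e^{1/t-1}\longrightarrow1 .
\]
So $\Pcov(t)\to1$, and Theorem \ref{Thm:transfer}(a) is false for $\lambda_n=\frac14\log n$. Its deduction from Theorems \ref{Thm:exch} and \ref{Thm:robust} used only that $\lambda_n\to\infty$, so $\log^2n$ cannot be replaced by $o(\log n)$ in these either. The same example shows that some sparsity is needed in Theorem \ref{Thm:transfer}(b), and that monotonicity cannot be dropped from Theorem \ref{Thm:law}. We do not know whether $\lambda_n/\log n\to\infty$ is enough.

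\medskip\noindent
(b) The parity condition in Theorems \ref{Thm:exch} and \ref{Thm:robust} is necessary, as the family of all even permutations shows. Theorem \ref{Thm:robust} says that for robust families it is the only obstruction.

\medskip\noindent
(c) Our results concern directed problems only. For the symmetric problem with uniform costs, Frieze \cite{Fr04} showed that the optimal tour and the optimal $2$-factor have asymptotically the same cost, and W\"astlund \cite{Wa10} found the limit. It is natural to expect that in a sparse undirected random graph a Hamilton cycle can do whatever a $2$-factor can do. We have not proved this. The two edges at a vertex come from the same neighbourhood, so there is no independent wiring to reveal.

\medskip\noindent
(d) The proof shows that a good tour exists. It gives no efficient way to find one.

\section*{Appendix}

We record the standard facts used above.

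\begin{Fact}\label{fact:russo}
For any real function $f$ of a set of cells, and any cell $x$,
\begin{gather*}
\frac d{dq}\,\bE f(Z_q)=\sum_{x'}\bE\bigl[f(Z_q\cup\{x'\})-f(Z_q)\bigr],\\
\bE\bigl[f(Z_q);\,x\in Z_q\bigr]=(e^q-1)\,\bE\bigl[f(Z_q\cup\{x\});\,x\notin Z_q\bigr].
\end{gather*}
\end{Fact}

\pf Both identities follow by conditioning on all cells but one. \qed

\begin{Fact}\label{fact:pair}
Let $\rho,\rho'$ be assignments on $r$ rows with $d(\rho,\rho')=d$. The probability that both are tours for a uniform wiring is at most
\[
\frac1r\int_0^1e^{-dv(1-v)}\,dv=\frac{2+o(1)}{rd}\qquad(d\to\infty).
\]
\end{Fact}

\pf We recall the derivation of the formula of \cite{Bo80,St81}. Let $\gamma=\rho^{-1}\rho'$ have cycle lengths $\ell_1,\ell_2,\dots$. For $0\le j\le r-1$ let $\chi_j$ be the character of the $j$-th exterior power of the standard representation of the symmetric group. It is irreducible of degree $\binom{r-1}j$. The indicator of the $r$-cycles is $r^{-1}\sum_j(-1)^j\chi_j$. By the orthogonality relations, the probability in question equals
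\[
\frac1{r^2}\sum_{j=0}^{r-1}\chi_j(\gamma)\binom{r-1}{j}^{-1}.
\]
Now use the identities
\[
\sum_j\chi_j(\gamma)y^j=\frac{\prod_i(1-(-y)^{\ell_i})}{1+y},\qquad
\binom{r-1}j^{-1}=r\int_0^1v^j(1-v)^{r-1-j}\,dv .
\]
With $y=v/(1-v)$, the probability becomes
\[
\frac1r\int_0^1\prod_i\bigl((1-v)^{\ell_i}-(-v)^{\ell_i}\bigr)\,dv .
\]
A factor with $\ell_i=1$ equals $1$. A factor with $\ell_i\ge2$ has absolute value at most $((1-v)^2+v^2)^{\ell_i/2}\le e^{-\ell_iv(1-v)}$. The lengths $\ell_i\ge2$ add up to $d$. \qed

\begin{Fact}\label{fact:chernoff}
Let $X_1,X_2,\dots$ be a finite adapted sequence with values in $[0,b]$, whose conditional means have sum at most $\mu$ almost surely. Then for $0<\eta\le1$,
\[
\bP\Bigl(\sum_iX_i\ge(1+\eta)\mu\Bigr)\le\exp\bigl(-\eta^2\mu/(3b)\bigr).
\]
\end{Fact}

\pf By convexity and successive conditioning, $\bE\exp(\theta\sum_iX_i/b)\le\exp((e^\theta-1)\mu/b)$ for $\theta>0$. Take $\theta=\log(1+\eta)$ and use Markov's inequality. \qed

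\begin{Fact}\label{fact:hell}
For probability measures $P,Q$ put $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The total variation distance between $\bigotimes_iP_i$ and $\bigotimes_iQ_i$ is at most $\bigl(\sum_ih^2(P_i,Q_i)\bigr)^{1/2}$.
\end{Fact}

\pf Total variation is at most $h$ by the Cauchy--Schwarz inequality. The quantity $1-h^2/2$ is multiplicative over products, so $h^2$ is subadditive. \qed

\end{document}
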